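\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\sC}{\mathscr{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\prog}{prog}
\renewcommand{\baselinestretch}{1.15}

\begin{document}

\title{Multi-range percolation on oriented trees\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the oriented $d$-ary tree, let edges of length one be open with probability
$p$ and edges of length $k$ with probability $q$. De Lima, Rolla and Valesin
proved that the critical value of $q$, when positive, is strictly decreasing in
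$k$. We deduce this from inclusion--exclusion over the edges leaving the root,
using no coupling and no branching process. We also give short proofs of their
other two theorems on the critical curve.
\end{abstract}

\section{Introduction}

Add to the lattice $\Z^d$ all edges of length $k$ parallel to the coordinate
axes. As $k\to\infty$, the percolation threshold tends to that of
$\Z^{2d}$~\cite{LSS}, and it is expected to decrease along the way. The
difficulty is that the graph of range $k+1$ is not obtained from that of range
$k$ by adding edges.

De Lima, Rolla and Valesin~\cite{LRV} settled the analogous question on the
oriented $d$-ary tree. Here each vertex points to its $d$ children by ``short''
edges, open with probability $p$, and to its $d^k$ descendants $k$ generations
below by ``long'' edges, open with probability $q$. Their main theorem says
that the critical value $q_c(p,k)$ decreases strictly with $k$ when it is
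positive. The proof explores the clusters of ranges $k$ and $k+1$ together,
through a recursive coupling. They also showed that $q_c$ is continuous in $p$
and strictly decreasing until it vanishes, and that critical parameters do not
percolate.

The model was later studied through multi-type branching processes, which gave
an expansion of $q_c$ for large $k$~\cite{LSV} and a polynomial equation for
it~\cite{C}. An unoriented version on random trees is treated in~\cite{MS}.

The closest work to ours is that of Couronn\'e, Gallo and Rolla~\cite{CGR},
which contains the simplest earlier proof of the main theorem that we know.
Their Proposition~1 gives
\begin{equation}\label{eq:bounds}
\frac{1-dp}{d^k}\le q_c(p,k)\le\frac{1-dp}{(1-p)\,d^k},
\qquad 0\le p\le d^{-1},
\end{equation}
and they point out that monotonicity in $k$ follows. For the lower bound they
embed the cluster in a Galton--Watson tree. For the upper bound they define a
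reduced model, in which a long edge is allowed only if the corresponding short
edge is closed, and identify its cluster with a second Galton--Watson tree. The
extinction criterion is then applied to each tree.

In this note we show that neither tree is needed. A path from the root must
begin with one of $d+d^k$ edges, so its existence is a union of $d+d^k$ events.
The two sides of~\eqref{eq:bounds} come from the first two inclusion--exclusion
inequalities for this one union. The bounds themselves, and the passage from
them to the theorem, belong to~\cite{CGR}. Their argument is outlined in three
sentences, and ours does not take fewer words than that outline. It is simpler
in that no auxiliary process has to be constructed, no domination or branching
property has to be verified, and no survival theorem is quoted.

In \S\ref{sec:results}, we state the three theorems of~\cite{LRV} and prove the
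one about critical parameters.

In \S\ref{sec:trade}, we treat the dependence on $p$. This was done
in~\cite{LRV} by coupling configurations tile by tile, and in~\cite{CGR} by
Perron--Frobenius theory for a matrix of order $2^k-1$. We show instead that
the horizontal and vertical distances to the critical curve are both comparable
to the inverse of the mean cluster size, so they vanish together. This also
bounds the slopes of the curve.

In \S\ref{sec:ranges}, we prove the main theorem. That section can be read
directly after the notation in \S\ref{sec:results}.

We remark that the argument relies on most pairs of neighbours of the root
having no common descendant. It gives no information about the problem on
$\Z^d$.

\section{Notation and results}
\label{sec:results}

Fix integers $d\ge2$ and $k\ge1$, and write $[d]=\{1,\dots,d\}$. The vertices
are the finite words over $[d]$. The root $o$ is the empty word, the
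\emph{height} of a word is its length, and $u\cdot v$ denotes concatenation.
The \emph{progeny} $\prog(u)$ consists of all words beginning with $u$,
including $u$.

From each vertex $u$ there are short edges $\langle u,u\cdot a\rangle$,
$a\in[d]$, and long edges $\langle u,u\cdot r\rangle$, $r\in[d]^k$. For $k=1$
these are regarded as distinct parallel edges. Edges are open independently,
the short ones with probability $p$ and the long ones with probability $q$. All
paths are oriented.

Let $\sC$ be the set of vertices reached from $o$ by open paths, and let
$\theta=\P(|\sC|=\infty)$. Write $\cP_k$ for the set of $(p,q)\in[0,1]^2$ with
$\theta>0$, and $\cN_k$ for its complement. The set $\cP_k$ is increasing in
both coordinates and contains every point with $p=1$ or $q=1$. Its boundary
relative to $[0,1]^2$ is the \emph{critical curve}, and we put
\[
q_c(p,k)=\inf\{q:(p,q)\in\cP_k\},\qquad
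p_c(q,k)=\inf\{p:(p,q)\in\cP_k\}.
\]

Let $x_n$ be the probability that some open path with $n$ edges starts at a
given vertex $v$. This event involves only edges within $\prog(v)$, and its
probability does not depend on $v$. Since $\sC$ is infinite exactly when
arbitrarily long open paths start at $o$,
\begin{equation}\label{eq:xn}
x_n\downarrow\theta,\qquad\text{and}\qquad
x_n>0\ \text{ unless }\ p=q=0.
\end{equation}
We will use the inclusion--exclusion (Bonferroni) inequalities for finitely
many events,
\begin{equation}\label{eq:ie}
\sum_i\P(A_i)-\sum_{i<j}\P(A_i\cap A_j)
\le\P\Big(\bigcup_i A_i\Big)\le\sum_i\P(A_i).
\end{equation}

The following are Theorems~2.1--2.3 of~\cite{LRV}, the first being the main
one.

\begin{theorem}\label{thm:range}
If $q_c(p,k)>0$, then $q_c(p,k+1)<q_c(p,k)$.
\end{theorem}

The other two describe the critical curve for a fixed range.

\begin{theorem}\label{thm:curve}
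The function $q_c(\,\cdot\,,k)$ is strictly decreasing on $[0,d^{-1}]$ and
continuous on $[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:closed}
The set $\cN_k$ is closed. In particular, $\theta=0$ on the critical curve.
\end{theorem}

\begin{proof}
Let $Z_h$ be the number of vertices of $\sC$ at height $h$. As $\E Z_h$ is a
polynomial in $(p,q)$, it suffices to show that
\begin{equation}\label{eq:criterion}
\theta=0\quad\Longleftrightarrow\quad \E Z_h\le1\ \text{ for all }h\ge1.
\end{equation}
We may assume $(p,q)\ne(0,0)$.

Suppose $\theta=0$. For $v\in[d]^h$, consider the event that $v\in\sC$ and an
open path with $n$ edges starts at $v$. The probabilities of these events add
up to $x_n\E Z_h$, and any two occur together with probability at most $x_n^2$.
Each event provides an open path with $n$ edges from $o$, so~\eqref{eq:ie}
gives $x_n\ge x_n\E Z_h-d^{2h}x_n^2$. Dividing by $x_n$ and letting
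$n\to\infty$, we get $\E Z_h\le1$.

For the converse we use, as in~\cite{LRV}, that a thin cluster has a fair
chance of dying at once. Suppose that $\E Z_h\le1$ for all $h$, but $\theta>0$.
Then $p,q<1$, so $c=(1-p)^d(1-q)^{d^k}>0$. Given $i\ge1$, let $W$ count the
vertices of $\sC$ with height in $(ki-k,ki]$. No path skips $k$ consecutive
heights, so $\P(W\ge1)\ge\theta$. Since $\E W\le k$, Markov's inequality gives
$\P(1\le W\le 2k/\theta)\ge\theta/2$. Given the edges ending at height at most
$ki$, with probability at least $c^W$ all edges from these $W$ vertices to
heights larger than $ki$ are closed. Hence the maximal height of $\sC$ lies in
$(ki-k,ki]$ with probability at least $\frac{\theta}{2}c^{2k/\theta}$. This
cannot hold for every $i$, as the events are disjoint.
\end{proof}

\section{Trading short edges for long edges}
\label{sec:trade}

Here we prove Theorem~\ref{thm:curve}. Fix $(p,q)\in\cN_k$, so that $p,q<1$ and
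$\sC$ is a.s.\ finite, and let $\chi=\E|\sC|\in[1,\infty]$.

Given $j\in\{1,k\}$ and $\varepsilon\in[0,1]$, enlarge the configuration as
follows. Independently for each vertex $u$ and each $r\in[d]^j$, add an
\emph{extra} open edge $\langle u,u\cdot r\rangle$ with probability
$\varepsilon$. Let $\theta'$ and $x_n'$ be the analogues of $\theta$ and $x_n$
for the enlarged configuration; $\sC$ still denotes the original cluster. If
$\varepsilon_j$ is the infimum of those $\varepsilon$ for which $\theta'>0$,
then
\begin{equation}\label{eq:distances}
p_c(q,k)=p+(1-p)\varepsilon_1,\qquad q_c(p,k)=q+(1-q)\varepsilon_k.
\end{equation}

The next lemma is a mean-field estimate of the kind studied by Aizenman and
Newman~\cite{AN}. Its upper bound follows the principle that large boundaries
force percolation~\cite{BS}, and the exits in its proof are a variant of the
hubs of~\cite{LRV}.

\begin{lemma}\label{lem:chi}
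For $j\in\{1,k\}$ we have $1/\chi\le d^j\varepsilon_j\le2/\chi$, where
$1/\infty=0$.
\end{lemma}

\begin{proof}
Almost surely, any infinite open path from $o$ uses an extra edge, and the
first such edge starts in $\sC$. For a possible extra edge
$\langle u,v\rangle$, the events that $u\in\sC$, that the edge is added, and
that an infinite path of the enlarged configuration starts at $v$ are
independent. The union bound gives $\theta'\le\chi d^j\varepsilon\,\theta'$
when $\chi<\infty$, and the lower bound follows.

For the upper bound, call a vertex $w$ an \emph{exit} of a finite set $A$ if
its parent is in $A$ and $\prog(w)\cap A=\varnothing$. Distinct exits have
disjoint progenies, since otherwise the parent of one would lie in the progeny
of the other. There are at least $(d-1)|A|$ exits. Indeed, if the vertices of
$A$ are inserted in order of height, each creates $d$ exits and, by
disjointness, destroys at most one.

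Condition on $\sC=A$, an event determined by the original edges that start in
$A$. Consider the possible extra edges $\langle u,u\cdot a\cdot s\rangle$,
where $a\in[d]$, $u\cdot a$ is an exit and $s\in[d]^{j-1}$. There are at least
$(d-1)d^{j-1}|A|\ge d^j|A|/2$ of them, and the progenies of their endpoints are
disjoint from each other and from $A$. So, independently and with probability
$\varepsilon x_n'$, each of them is added and is followed by an open path with
$n$ edges. One success provides an open path with $n$ edges from $o$, whence
\[
x_n'\ge\E\Big[1-(1-\varepsilon x_n')^{d^j|\sC|/2}\Big].
\]
If $\varepsilon>0$ and $\theta'=0$, then $0<x_n'\to0$. Dividing by $x_n'$ and
applying Fatou's lemma, we get $1\ge\varepsilon d^j\chi/2$. This proves the
upper bound.
\end{proof}

By the lemma and~\eqref{eq:distances}, every $(p,q)\in\cN_k$ satisfies
\begin{equation}\label{eq:together}
p=p_c(q,k)\quad\Longleftrightarrow\quad\chi=\infty
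\quad\Longleftrightarrow\quad q=q_c(p,k).
\end{equation}
If $p\le d^{-1}$, then $(p,0)\in\cN_k$ by~\eqref{eq:criterion}, because
$\E Z_h=(dp)^h$ there. As $\cN_k$ is closed, it then contains $(p,q)$ for all
$q\le q_c(p,k)$.

To prove strict monotonicity, let $p<p'\le d^{-1}$ and $q=q_c(p',k)$. Both
$(p',q)$ and $(p,q)$ lie in $\cN_k$, and $p<p'\le p_c(q,k)$.
Thus~\eqref{eq:together} gives $q<q_c(p,k)$.

To prove continuity, let $0\le q\le q_c(0,k)$ and $p=p_c(q,k)$. Since $\cN_k$
is closed and contains $(0,q)$, it contains $(p,q)$, and~\eqref{eq:together}
gives $q_c(p,k)=q$. So the monotone function $q_c(\,\cdot\,,k)$ maps $[0,1]$
onto the interval $[0,q_c(0,k)]$ and has no jumps. Theorem~\ref{thm:curve} is
proved.

The same lemma shows that, for $0\le p<p'\le d^{-1}$,
\[
\tfrac14\,d^{1-k}\le\frac{q_c(p,k)-q_c(p',k)}{p'-p}\le4\,d^{1-k}.
\]
Indeed, for $q=q_c(p',k)$ we have $p'=p_c(q,k)$ by~\eqref{eq:together}, so
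by~\eqref{eq:distances} the quotient equals
$\frac{1-q}{1-p}\cdot\frac{\varepsilon_k}{\varepsilon_1}$. The first factor
lies in $[\frac12,2]$, since $dp\le1$ and $d^kq\le\E Z_k\le1$. By
Lemma~\ref{lem:chi}, the second lies between $\frac12d^{1-k}$ and $2d^{1-k}$.

\section{Comparison of consecutive ranges}
\label{sec:ranges}

We now prove Theorem~\ref{thm:range}, using only~\eqref{eq:xn}
and~\eqref{eq:ie}. We need the bounds~\eqref{eq:bounds} in the following form.

\begin{lemma}\label{lem:ie}
Let $q>0$. If $(p,q)\in\cP_k$, then $d^kq\ge1-dp$. If $(p,q)\in\cN_k$, then
$(1-p)\,d^kq\le1-dp$.
\end{lemma}

Suppose $q_c(p,k)>0$. Then $(p,q)\in\cN_k$ for some $q>0$, so $p<1$ and the
lemma gives $1-dp>0$. Hence $(1-p)d>d-1\ge1$. Applying the lemma with ranges
$k+1$ and $k$, we obtain
\[
q_c(p,k+1)\le\frac{1-dp}{(1-p)\,d^{k+1}}<\frac{1-dp}{d^k}\le q_c(p,k),
\]
which is Theorem~\ref{thm:range}.

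\begin{proof}[Proof of Lemma~\ref{lem:ie}]
For each edge $e$ leaving the root, let $A_e$ be the event that $e$ is open and
is followed by an open path with $n$ edges. With $m=dp+d^kq$,
\[
\P\Big(\bigcup_e A_e\Big)=x_{n+1}
\qquad\text{and}\qquad
\sum_e\P(A_e)=m\,x_n.
\]
If the endpoints of $e$ and $f$ have disjoint progenies, then $A_e$ and $A_f$
are independent, so the sum of $\P(A_e\cap A_f)$ over such pairs is at most
$(mx_n)^2$. Each remaining pair consists of a long edge
$e=\langle o,(r_1,\dots,r_k)\rangle$ and the short edge
$f=\langle o,r_1\rangle$. There are $d^k$ of these pairs, and each has
$\P(A_e\cap A_f)\le\P(A_e,\ f\text{ open})=pq\,x_n$. Dividing~\eqref{eq:ie} by
$x_n>0$, we get
\[
m-d^kpq-m^2x_n\le\frac{x_{n+1}}{x_n}\le m.
\]
Let $n\to\infty$. If $\theta>0$, the ratio tends to $1$, so $m\ge1$. If
$\theta=0$, then $x_n\to0$ and the ratio is at most $1$, so $m-d^kpq\le1$.
These are the two claims.
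\end{proof}

\renewcommand{\baselinestretch}{1}
\end{document}
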